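\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\newcommand{\F}{\mathrm F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\cum}{cum}

\title{Exact Minimax Risk and Sharp Thresholds\\ for Permutation Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation synchronization asks for $n$ permutations of $d$ objects from their pairwise ratios, each observed with probability $p$ in Gaussian noise of variance $\sigma^2$. Nguyen and Zhang proved that a spectral method has risk at most $\exp(-(1-o(1))\frac{np}{2\sigma^2})+n^{-8}$ when $np\gg\sigma^2d^3+d^2\log n$ and $np\gtrsim\log^3n$. We show that $np\gg\sigma^2d+\log(nd)$ suffices for the same method. We then determine the minimax risk up to a factor $1+o(1)$ whenever $np$ and $np/\sigma^2$ diverge, for all $d$ outside a critical window. Above $np=4\sigma^2\log d$ it matches the risk of an oracle that knows all permutations but one, and below this threshold it tends to one. A polynomial-time algorithm attains the minimax risk, up to an additive $n^{-8}$, once $np\ge(1+\epsilon)\sigma^2d$. For diverging $\sigma$, a low-degree lower bound matches this condition, including its constant.
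\end{abstract}

\section{Introduction}
Matching features consistently across many images or shapes leads to permutation synchronization, for which spectral methods are a standard tool \cite{PKS,Ling}. Nguyen and Zhang \cite{NZ} showed that a spectral method attains the minimax error exponent if there are few objects and the comparison graph is dense enough. This paper determines how far those restrictions can be removed.

\paragraph{Problem Formulation.}
Let $\Pi_d$ be the set of $d\times d$ permutation matrices, $d\ge2$, and let $Z_1^*,\dots,Z_n^*\in\Pi_d$. For $j<k$ we observe $A_{jk}$ and
\[
X_{jk}=A_{jk}\big(Z_j^*Z_k^{*\top}+\sigma W_{jk}\big),
\]
where $A_{jk}\sim\mathrm{Bernoulli}(p)$, the entries of $W_{jk}$ are standard normal, and all these variables are independent. We set $X_{kj}=X_{jk}^\top$ and $X_{jj}=0$, do likewise for $A$ and $W$, and view $A$ as a graph. The loss and the minimax risk are
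\[
\ell(\hat Z,Z^*)=\min_{P\in\Pi_d}\frac1n\sum_{j=1}^n\ind\{\hat Z_j\ne Z_j^*P\},\qquad
\cR=\inf_{\hat Z}\sup_{Z^*}\E\ell(\hat Z,Z^*).
\]
Estimators may be randomized and may use $p$ and $\sigma$. All of $p,\sigma,d$ may depend on $n$.

\paragraph{Spectral Methods.}
Let $\cP(B)$ be the maximizer of $\langle P,B\rangle$ over $P\in\Pi_d$, a linear assignment problem. Let $U\in\mathbb R^{nd\times d}$ hold the top $d$ eigenvectors of $X$, with blocks $U_1,\dots,U_n$. The estimator of \cite{NZ} is
\begin{equation}\label{eq:spectral}
\hat Z_j=\cP(U_jM^\top),
\end{equation}
where the rows of the anchor $M$ are the optimal $d$-means centers of the rows of $\sqrt nU$. Their main theorem bounds its risk by $\exp(-(1-o(1))\frac{np}{2\sigma^2})+n^{-8}$ under
\begin{equation}\label{eq:old}
np\gg\sigma^2d^3,\qquad np\gg d^2\log n,\qquad np\gtrsim\log^3n .
\end{equation}

\paragraph{Statistical Optimality.}
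Our benchmark is an oracle that estimates $Z_j^*$ knowing all the other permutations. Let $G$ be a $d\times d$ standard Gaussian matrix. The oracle's Bayes error is
\[
r=\E\,\psi\big(\sqrt D/\sigma\big),\qquad D\sim\mathrm{Bin}(n-1,p),\qquad \psi(t)=\p\big(\cP(tI+G)\ne I\big).
\]

\begin{theorem}\label{thm:intro}
Fix $\epsilon>0$. Assume $np\to\infty$ and $np/\sigma^2\to\infty$, and let $d\ge2$ be arbitrary.
\begin{enumerate}
\item[(a)] If $np\gg\sigma^2d+\log(nd)$, the spectral estimator \eqref{eq:spectral} satisfies
\[
\E\ell(\hat Z,Z^*)\le\exp\Big(-(1-o(1))\frac{np}{2\sigma^2}\Big)+n^{-8}.
\]
\item[(b)] If $np\ge(4+\epsilon)\sigma^2\log d$, then $\cR=(1+o(1))r$. If $np\le(4-\epsilon)\sigma^2\log d$, then $\cR\to1$.
\item[(c)] If $np\ge(1+\epsilon)\sigma^2d$, an estimator $\check Z$ computable in time polynomial in $n$ and $d$ satisfies
\[
\E\ell(\check Z,Z^*)\le(1+o(1))\cR+n^{-8}.
\]
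\end{enumerate}
\end{theorem}

Part (a) weakens all three conditions in \eqref{eq:old}. For $p=1$ and constant $\sigma$, it raises the admissible dimension from $o(n^{1/3})$ to $o(n)$. Its condition $np\gg\log n$ cannot be relaxed to $np\ge C\log n$ for any estimator (Section \ref{sec:opt}). Parts (b) and (c) identify the risk itself rather than its exponent, and they allow $np$ to diverge arbitrarily slowly. Theorem \ref{thm:lowdeg} shows that the constant in (c) is sharp for low-degree polynomials when $\sigma$ is large.

Two questions remain open. We do not treat the window $np=(4+o(1))\sigma^2\log d$, and we do not claim that the condition in (c) is optimal for bounded $\sigma$.

\paragraph{Related Literature.}
For $p=1$, Gao and Zhang \cite{GZ} prove the lower bound $\exp(-(1+o(1))\frac n{2\sigma^2})$ and attain it iteratively when $n\gg\sigma^2d\log d$. Ling \cite{Ling} and Huroyan and Lerman \cite{HL} analyze spectral and projected power methods under corruption by random permutations, a different noise model. The threshold $4\log d$ for recovering a single matching is familiar from database alignment \cite{DCK}. The condition $np>\sigma^2d$ is the analogue of the Kesten--Stigum bound for block models. For optimal error exponents near that bound see \cite{DHLSS}, and for sharp low-degree lower bounds see \cite{SoW,CMSW}.

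We borrow several ideas. The leave-one-out eigenvector analysis follows \cite{AFWZ,NZ}, and leave-one-out voting with an alignment step comes from \cite{GMZZ}. Hopkins and Steurer \cite{HS} used self-avoiding paths and color coding for weak recovery in block models. The success probability of such estimators is boosted through robustness in \cite{DDNS}, whereas we use reverse hypercontractivity \cite{Borell,MOS}. Our low-degree bound starts from \cite{SW}. Cumulant bounds for random permutations, of the kind in Lemma \ref{lem:cum}, were developed in \cite{Feray,EGV}; we give a direct proof of the version we need.

\paragraph{Notation.}
Put
\[
\Delta=np,\qquad s=\frac{np}{\sigma^2},\qquad \Delta_*=n\log\frac1{1-p}\in[\Delta,\infty],\qquad m=s\wedge\Delta_*,\qquad \kappa=\frac{n\Delta}2 .
\]
Let $\phi(k)=\psi(\sqrt k/\sigma)$ for $k\ge0$ and $\phi(k)=1$ for $k<0$, so that $r=\E\phi(D)$. We write $\bar\Phi$ for the standard normal tail and $J_d$ for the all-ones matrix. The operator, Frobenius and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_{\max}$. For a scalar random variable, $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. The degree of $j$ is $D_j$, and $e(S)$, $e(S,T)$ count the edges inside $S$ and between disjoint sets $S,T$. Ties are broken uniformly at random. Constants $c,C>0$ may change from line to line and may depend on $\epsilon$ unless called absolute.

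\section{A Polynomial-Time Algorithm}
Given estimates $(\tilde Z_k)_{k\in S}$ and $j\notin S$, the \emph{vote of $S$ on $j$} is $\cP(\sum_{k\in S}X_{jk}\tilde Z_k)$. Algorithm \ref{alg:refine} uses votes to refine a preliminary estimator, which we call the pilot.

\begin{algorithm}[ht]
\KwIn{The data and a pilot estimator}
\nl For each $j$, run the pilot on the data without vertex $j$, obtaining $(\tilde Z^{(j)}_k)_{k\ne j}$\;
\nl Let $Q_j$ be the most frequent value of $\tilde Z_k^{(j)\top}\tilde Z_k^{(1)}$ over $k\notin\{1,j\}$\;
\nl Return $\check Z_j=\cP\big(\sum_{k\ne j}X_{jk}\tilde Z_k^{(j)}\big)Q_j$ for $j\in[n]$\;
\caption{Leave-one-out refinement.}\label{alg:refine}
\end{algorithm}

To build an efficient pilot, fix $\eta>0$, sufficiently small in terms of $\epsilon$. Put
\[
L=\lceil3\eta^{-1}\log n\rceil,\qquad Q=\lceil(L+1)/\eta\rceil,\qquad T=\lceil n^{36/\eta}\rceil .
\]
Give each of $Q$ colors to $\lfloor n/Q\rfloor$ vertices and leave the remaining vertices uncolored. Let $\Gamma_{uv}$ be the set of sequences $\gamma=(\gamma_0,\dots,\gamma_L)$ from $u$ to $v$ whose vertices have distinct colors. Write $X_\gamma=X_{\gamma_0\gamma_1}\cdots X_{\gamma_{L-1}\gamma_L}$.

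\begin{algorithm}[ht]
\KwIn{The data, $\sigma$ and $\eta$}
\nl Draw a copy $W'$ of $W$. Set $X^+_{jk}=X_{jk}+\sigma\eta^{1/2}A_{jk}W'_{jk}$ and $X^-_{jk}=X_{jk}-\sigma\eta^{-1/2}A_{jk}W'_{jk}$\;
\nl Draw $T$ thinnings $A'$ of $A$, each keeping every edge independently with probability $1-\eta$\;
\nl For each $A'$, draw $T$ copies $W''$ of $W$ and form $X'_{jk}=A'_{jk}\big(X^+_{jk}+\sigma\sqrt{\eta(1+\eta)}\,W''_{jk}\big)$\;
\nl For each $X'$ and each $v$, list the candidate $Z$ given by $Z_u=\cP\big(\sum_{\gamma\in\Gamma_{uv}}X'_\gamma\big)$, $u\in[n]$\;
\nl Return the candidate maximizing $\Psi(Z)=\sum_j\min_{a\in[d]}\sum_k(Z_j^\top X^-_{jk}Z_k)_{aa}$\;
\caption{A coarse estimator from paths.}\label{alg:path}
\end{algorithm}

The sums in line 4 are computed by dynamic programming over the current vertex and the set of colors used. This takes time $2^Q\mathrm{poly}(n,d)$, which is polynomial, although with a large exponent when $\epsilon$ is small.

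The \emph{path pilot} splits the vertices into $\cV_0,\cV_1,\cV_2$, the last two of size $\lfloor\eta n\rfloor$, and runs Algorithm \ref{alg:path} on $\cV_0$. It then estimates $\cV_1$ by votes of $\cV_0$, next $\cV_2$ by votes of $\cV_1$, and finally $\cV_0$ anew by votes of $\cV_2$. The estimator in Theorem \ref{thm:intro}(c) is Algorithm \ref{alg:refine} with this pilot.

\subsection{Intuition}
When $np>\sigma^2d$, a normalized sum over long paths estimates $Z_u^*Z_v^{*\top}$ with error $O(\sqrt d)$ in Frobenius norm. This error is as large as the signal. Its law is invariant under orthogonal conjugation, however, so it is spread over all $d^2$ entries and rounding removes it. Second moments prove this only with constant probability. The repetitions in lines 2 and 3 reduce the failure probability to $O(n^{-12})$, and the independent copy $X^-$ identifies a successful repetition.

\section{Theoretical Guarantees}
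Replacing $X_{jk}$ by $Z_j^{*\top}X_{jk}Z_k^*$ leaves the law of the loss of each of our estimators unchanged. In all upper bounds we therefore take $Z_j^*=I$ for every $j$.

\subsection{The Spectral Method}
\begin{theorem}\label{thm:spectral}
Let $\delta=\sqrt{(\sigma^2d+\log(nd))/(np)}$. There are absolute constants $c,C>0$ such that, if $\delta\le c$, the estimator \eqref{eq:spectral} satisfies
\[
\E\ell(\hat Z,Z^*)\le\exp\Big(-(1-C\delta)\frac{np}{2\sigma^2}\Big)+n^{-8}.
\]
\end{theorem}
Up to absolute constants this contains Theorem 3 of \cite{NZ}, where the relative error in the exponent is $(\sigma^2d^3/np)^{1/4}+(d^2\log n/np)^{1/4}$.

\subsection{Accuracy of the Pilots}
Call a pilot \emph{reliable with failure probability $\varepsilon_n$} if there is an event $\cE$, determined by its data and internal randomness, such that $\p(\cE^c)\le\varepsilon_n$ and its number of errors $N=n\ell$ satisfies
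\begin{equation}\label{eq:reliable}
\E[y^N\ind_\cE]\le\exp(n\zeta y)\quad\text{for all }y\ge1,\qquad\text{where }\zeta=e^{-cm}.
\end{equation}
In the next three propositions $m\to\infty$ and $n$ is sufficiently large.

\begin{proposition}\label{prop:refine}
If $s\ge(4+\epsilon)\log d$ and the pilot on $n-1$ vertices is reliable with failure probability $\varepsilon_n$, then Algorithm \ref{alg:refine} has risk at most $(1+o(1))r+2\varepsilon_n$.
\end{proposition}

\begin{proposition}\label{prop:mle}
If $s\ge(4+\epsilon)\log d$, there is a reliable pilot with failure probability $e^{-cnm}$.
\end{proposition}

\begin{proposition}\label{prop:path}
If $s\ge(1+\epsilon)d$, the path pilot is reliable with failure probability $O(n^{-12})$.
\end{proposition}

\subsection{Statistical Optimality}\label{sec:opt}
Define $\mathcal I=-(n-1)\log\big(1-p+pe^{-1/(2\sigma^2)}\big)$, so that $\E e^{-D/(2\sigma^2)}=e^{-\mathcal I}$.

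\begin{theorem}\label{thm:minimax}
As $n\to\infty$, $\cR\ge(1-o(1))r$ uniformly in $p,\sigma,d$. If $m\to\infty$ and $s\ge(4+\epsilon)\log d$, then $\cR=(1+o(1))r$, and moreover
\[
\cR=e^{-(1+o(1))\mathcal I}\ \text{ if }\log d=o(\mathcal I),\qquad
\cR=(1+o(1))\binom d2\frac{e^{-\mathcal I}}{\sqrt{2\pi s}}\ \text{ if }\sigma\to\infty .
\]
\end{theorem}

For example, let $d=2$, $np=K\log n$ and $\sigma^2=K$, with $K$ any constant. Then $\cR=n^{-K(1-e^{-1/(2K)})+o(1)}$, which exceeds $e^{-np/(2\sigma^2)}=n^{-1/2}$ by a power of $n$. Hence no estimator satisfies the bound of Theorem \ref{thm:intro}(a) in this case.

\subsection{A Computational Barrier}
\begin{theorem}\label{thm:lowdeg}
There is an absolute constant $c>0$ with the following property. Let $Z_1^*,\dots,Z_n^*$ be independent and uniform, let $\sigma\to\infty$, and let $np\le(1-\epsilon)\sigma^2(d-1)$. If the entries of $F$ are polynomials of degree at most $\sigma^c$ in the entries of $X$, with coefficients depending arbitrarily on $A$, then
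\[
\E\|F-Z_1^*Z_2^{*\top}\|_\F^2\ge d-1-o(1).
\]
\end{theorem}
The constant guess $J_d/d$ has error $d-1$. When $\sigma$ is at least a large power of $\log n$, the theorem excludes degrees far above $\log n$. This is the customary evidence for computational hardness, though not a lower bound against all polynomial-time algorithms.

\section{Proofs}
\subsection{Preliminaries and Useful Inequalities}
For $R\in\Pi_d$ let $h(R)=d-\tr R$. The matrix $R-I$ has $2h(R)$ nonzero entries, each $\pm1$. At most $d^h$ matrices have $h(R)=h$, and none has $h(R)=1$. Also
\[
\psi(t)=\p\big(\langle R-I,G\rangle\ge t\,h(R)\text{ for some }R\ne I\big).
\]
The next two lemmas are proved in Section \ref{sec:helper}.

\begin{lemma}\label{lem:psi}
(i) $\bar\Phi(t)\le\psi(t)\le4d^2e^{-t^2/2}$ for $t\ge0$. (ii) As $t\to\infty$, $\psi(t)=(1+o(1))\binom d2\bar\Phi(t)$ uniformly over $t^2\ge(4+\epsilon)\log d$. (iii) If $d\to\infty$ and $t^2\le(4-\epsilon)\log d$, then $\psi(t)\to1$.
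\end{lemma}

\begin{lemma}\label{lem:bin}
For $0<\eta\le1$, $k\le k_0$ and $S\sim\mathrm{Bin}(k,p)$, we have $\p(|S-kp|\ge\eta k_0p)\le2e^{-c_\eta k_0\Delta_*/n}$.
\end{lemma}

Considering the events $D=0$ and $D\le2\Delta$ gives, for large $m$,
\begin{equation}\label{eq:rlow}
r\ge\tfrac12\max\big\{e^{-\Delta_*},\bar\Phi(\sqrt{2s})\big\}\ge e^{-2m}.
\end{equation}

Fix a small $\beta>0$ and let $m\to\infty$. By Lemma \ref{lem:bin} and a union bound, with probability at least $1-e^{-cnm}$,
\begin{equation}\label{eq:cut}
\big|e(S)-(|S|/n)^2\kappa\big|\le\beta^2\kappa\quad\text{for all }S\subset[n].
\end{equation}
For $f:[n]\to[d]$, call a level set \emph{large} if it has at least $\beta n$ vertices. Let $\pi(f)$ be the largest relative size of a level set, and let $\varrho(f)\le\pi(f)$ be the sum of the squared relative sizes of the large ones. Under \eqref{eq:cut}, the number of edges inside large level sets is within $\beta\kappa$ of $\varrho(f)\kappa$. The other level sets can be merged into at most $1/\beta+1$ groups of size at most $2\beta n$, so they contain at most $4\beta\kappa$ edges. Thus
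\begin{equation}\label{eq:mono}
\#\{\text{edges }jk:f(j)=f(k)\}\le(\varrho(f)+5\beta)\kappa .
\end{equation}

We encode $Z\in\Pi_d^n$ by functions $f_1,\dots,f_d$, where $f_a(j)$ is the position of the $1$ in column $a$ of $Z_j$. Suppose every $\pi(f_a)>1/2$. The majority values are then distinct, because $f_a(j)\ne f_b(j)$ for $a\ne b$. So a global permutation makes $a$ the majority value of $f_a$ for all $a$. We call this \emph{aligning} $Z$.

\begin{lemma}\label{lem:vote}
Let $(\tilde Z_k)_{k\in S}$ and $P\in\Pi_d$ be independent of the data between $j$ and $S$. Suppose $j$ has $D$ neighbors in $S$, of which $B$ have $\tilde Z_k\ne P$. Given the graph and the estimates, the vote of $S$ on $j$ differs from $P$ with probability at most $\phi(D-4B)$.
\end{lemma}
\begin{proof}
We may take $P=I$, $D>0$ and $D\ge4B$. The matrix being rounded has the law of $\sum_kA_{jk}\tilde Z_k+\sigma\sqrt DG$. Since $\langle I-R,\tilde Z_k\rangle\ge-h(R)$, its mean has inner product at least $(D-2B)h(R)$ with $I-R$. The error probability is thus at most $\psi((D-2B)/(\sigma\sqrt D))$, and $(D-2B)^2/D\ge D-4B$.
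\end{proof}

\subsection{Proof of Theorem \ref{thm:spectral}}
Constants in this proof are absolute. Write $\one$ for a column of identity blocks and put $q=s\wedge\log(nd)$. Since $\delta$ is small, $n$ is large, $d\le\delta^2s$ and $2\vee\log d\le q\le\delta^2\Delta$. We also have
\begin{equation}\label{eq:q}
q\Delta^{1/q}\le C\delta^2\Delta .
\end{equation}
Indeed, $\Delta^{1/q}\le C$ if $q=\log(nd)$, or if $q=s$ and $\Delta\le s^4$. Otherwise $q\Delta^{1/q}\le s\sqrt\Delta\le\Delta/s\le\delta^2\Delta$.

By \cite[Lemma 1]{NZ}, if $np\ge C\log n$, there is an event $\cE$ of probability at least $1-n^{-10}$ on which $\|X-\E X\|\le C(1+\sigma\sqrt d)\sqrt\Delta$ and $\max_j|D_j-\Delta|\le C\sqrt{\Delta\log n}$. On $\cE$, therefore, $\|X-p\one\one^\top\|\le C_0\delta\Delta$ and $\max_jD_j\le(1+C\delta)\Delta\le2\Delta$.

\subsubsection{Step 1. Block-wise Moment Bounds}
Define
\[
H=U^\top\one/\sqrt n,\qquad V_j=\sqrt nU_jH,\qquad G_j=\frac\sigma\Delta\sum_kA_{jk}W_{jk},\qquad F_j=V_j-I-G_j .
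\]
We claim that
\begin{equation}\label{eq:moments}
\big\|\,\|V_j\|\ind_\cE\big\|_{2q}\le C,\qquad\big\|\,\|F_j\|\ind_\cE\big\|_{2q}\le C\delta .
\end{equation}
The proof is a recursion in the number of vertices. For $n-2\log_2n\le l\le n$, let $X^l$ be the data on the first $l$ vertices, let $U^l$ hold its top $d$ eigenvectors, and put $V^l=U^lU^{l\top}\one$. Let $\cE_l$ be the event that $\|X^l-p\one\one^\top\|\le C_0\delta\Delta$ and all degrees among these vertices are at most $2\Delta$. Then $\cE\subset\cE_l\subset\cE_{l-1}$ and $lp=(1-O(\delta^2))\Delta$. By exchangeability, $\mu_l=\|\,\|V^l_j\|\ind_{\cE_l}\|_{2q}$ does not depend on $j$, and $\mu_l\le\sqrt n$.

Work in the problem on $l$ vertices, on $\cE_l$, and drop the superscript $l$. By the Weyl and Davis--Kahan theorems, the top $d$ eigenvalues are $(1+O(\delta))\Delta$, the others are $O(\delta\Delta)$, and $\|V-\one\|\le C\delta\sqrt n$. Hence $\|U_l\|\le C\|V_l\|/\sqrt n$. The last block row satisfies $\|X_l\|\le p\sqrt n+C_0\delta\Delta\le C\delta\Delta$. Let $X',U',V'$ be $X^{l-1},U^{l-1},V^{l-1}$ padded with zeros. The eigenvalue equation and Davis--Kahan give
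\[
\|X_lV-\Delta V_l\|\le C\delta\Delta\|V_l\|,\qquad
\|UU^\top-U'U'^\top\|\le\frac C\Delta\|(X-X')U\|\le C\|U_l\| .
\]
So $\|V-V'\|\le C\|V_l\|$. With $E_k=V'_k-I$ for $k<l$, it follows that
\begin{equation}\label{eq:F}
\|F_l\|\le C\delta\|V_l\|+\frac{|D_l-\Delta|}\Delta+\frac1\Delta\Big\|\sum_{k<l}A_{lk}(I+\sigma W_{lk})E_k\Big\| .
\end{equation}

The middle term has $L^{2q}$ norm at most $C\delta$ by Bernstein's inequality. For the last, put $\Sigma=\|\sum_kA_{lk}E_k^\top E_k\|^{1/2}$. By Cauchy--Schwarz, $\|\sum_kA_{lk}E_k\|\le\sqrt{2\Delta}\,\Sigma$ on $\cE_l$. Given $A$ and $X^{l-1}$, the matrix $\sum_kA_{lk}W_{lk}E_k$ has the law of $G(\sum_kA_{lk}E_k^\top E_k)^{1/2}$. Moreover $\sigma\|\,\|G\|\,\|_{2q}\le C\sigma(\sqrt d+\sqrt q)\le C\sqrt\Delta$. So the last term of \eqref{eq:F}, restricted to $\cE_l$, has $L^{2q}$ norm at most $C\Delta^{-1/2}\|\Sigma\ind_{\cE_{l-1}}\|_{2q}$.

By \cite[Theorem A.1]{CGT}, independent positive semidefinite $d\times d$ matrices satisfy, for $q\ge2\vee\log d$,
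\[
\Big(\E\Big\|\sum_kS_k\Big\|^q\Big)^{\frac1{2q}}\le\Big\|\sum_k\E S_k\Big\|^{\frac12}+C\sqrt q\Big(\sum_k\E\|S_k\|^q\Big)^{\frac1{2q}} .
\]
Apply this given $X^{l-1}$, integrate over $\cE_{l-1}$, and use \eqref{eq:q}:
\[
\|\Sigma\ind_{\cE_{l-1}}\|_{2q}\le C\delta\sqrt\Delta+C\sqrt q\,\Delta^{\frac1{2q}}(1+\mu_{l-1})\le C\delta\sqrt\Delta\,(1+\mu_{l-1}).
\]
Thus $\|\,\|F_l\|\ind_{\cE_l}\|_{2q}\le C\delta(1+\mu_l+\mu_{l-1})$. Since $\|\,\|G_l\|\ind_{\cE_l}\|_{2q}\le C$ and $\delta$ is small, $\mu_l\le C+\mu_{l-1}/2$. Iterating $\lceil\log_2n\rceil$ times gives $\mu_n,\mu_{n-1}\le C$, and \eqref{eq:moments} follows.

\subsubsection{Step 2. Accuracy of the Anchor}
We use a deterministic lemma, proved in Section \ref{sec:helper}.

\begin{lemma}\label{lem:kmeans}
Suppose $nd$ points have the form $\theta_{z_i}+e_i$, with $n$ points for each label in $[d]$ and $1\le\|\theta_a-\theta_b\|\le2$ for $a\ne b$. If $\sum_i(\|e_i\|-\eta)_+^2\le n\eta^2$ and $\eta\le c$, then the optimal $d$-means centers can be ordered so that $\max_a\|\hat\mu_a-\theta_a\|\le C\eta$.
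\end{lemma}

On $\cE$ the singular values of $H$ lie in $[1-C\delta,1]$, and $\sqrt nU_j=H^{-1}+(G_j+F_j)H^{-1}$. Let $\theta_a$ be the rows of $H^{-1}$. Row $a$ of the perturbation has norm at most $2\|G_{j,a}\|+2\|F_j\|$, where $G_{j,a}$ is row $a$ of $G_j$.

Condition on a graph with degrees at most $2\Delta$. Then $\|G_{j,a}\|$ has mean at most $2\delta$ and variance at most $2/s$. So $\Upsilon=(\sum_{j,a}(\|G_{j,a}\|-2\delta)_+^2)^{1/2}$ has mean at most $\delta\sqrt{2n}$. Since $\sum_j\|G_j\|_\F^2\le\frac4s\sum_{j<k}\|W_{jk}\|_\F^2$, it is a $2/\sqrt s$-Lipschitz function of the noise. Gaussian concentration and $n\delta^2\ge\log n$ give $\p(\Upsilon>3\delta\sqrt n)\le e^{-s}$.

Let $\eta_1=e^6C\delta$, with $C$ from \eqref{eq:moments}. Then $\E[(\|F_j\|-\eta_1)_+^2\ind_\cE]\le\eta_1^2e^{-12q}$. By Markov's inequality, $d\sum_j(\|F_j\|-\eta_1)_+^2\le n\eta_1^2$ on $\cE$, except with probability $de^{-12q}\le e^{-11q}$.

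Outside these exceptional events, Lemma \ref{lem:kmeans} applies with $\eta=6\delta+2\eta_1$. Also $\|H^{-1}-H^\top\|\le C\delta$. After reordering the rows of $M$, which changes $\hat Z$ by a global permutation, every row of $M-H^\top$ has norm at most $C\delta$.

\subsubsection{Step 3. Putting Things Together}
Fix $j$. By \eqref{eq:moments}, $\|V_j\|\le C$ and $\|F_j\|\le C\delta$ on $\cE$, except with probability $2e^{-12q}$. Since $\sqrt nU_jM^\top=V_j+\sqrt nU_j(M-H^\top)^\top$, we then have
\[
\|\sqrt nU_jM^\top-I-G_j\|_{\max}\le C\delta .
\]
In that case $\hat Z_j\ne I$ forces $\langle R-I,G_j\rangle\ge(1-C\delta)h(R)$ for some $R\ne I$. Given $D_j\le(1+C\delta)\Delta$, this has probability at most $\psi((1-C\delta)\sqrt s)$. By Lemma \ref{lem:psi}(i),
\[
\E\ell(\hat Z,Z^*)\le4d^2e^{-(1-C\delta)s/2}+e^{-s}+3e^{-11q}+n^{-10}.
\]
To finish, use $e^{-11q}\le e^{-s}+n^{-11}$ and $\log(4d^2+4)\le2d\le2\delta^2s$.\qed

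\subsection{Proof of Proposition \ref{prop:refine}}
Let $N_j$, $P_j$ and $\cE_j$ be the number of errors, the best global permutation and the good event of the $j$th pilot. They are independent of the data at $j$. Taking $y=1/\zeta$ in \eqref{eq:reliable} gives $\p(N_j\ge n/5,\cE_j)\le e^n\zeta^{n/5}$, which is $o(r)$ by \eqref{eq:rlow}. If $N_1,N_j<n/5$, then $Q_j=P_j^\top P_1$, so $\check Z_j=P_1$ whenever the vote on $j$ equals $P_j$. Let $B$ count the neighbors of $j$ that are wrong in the $j$th pilot. By Lemma \ref{lem:vote}, it suffices to show
\begin{equation}\label{eq:goal}
\E[\phi(D_j-4B)\ind_{\cE_j}]\le(1+o(1))r .
\end{equation}

First, $\E[y^{N_j}\ind_{\cE_j}]\le\exp(3n\zeta(y-1))$ for $y\ge1$. For $y\ge e$ this follows from \eqref{eq:reliable}, and for $y<e$ from the case $y=e$ and Jensen's inequality. Given $D_j=k$, the neighbors of $j$ form a uniform $k$-subset. Expanding $z^B$ in powers of $z-1$ bounds its mean, given the pilot, by $(1+(z-1)\frac k{n-1})^{N_j}$. Hence
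\begin{equation}\label{eq:B}
\E[z^B\ind_{\cE_j}\mid D_j=k]\le\exp(6\zeta k(z-1)),\qquad z\ge1 .
\end{equation}
Choose $\eta>0$ with $(1-2\eta)(4+\epsilon)>4$. By Lemma \ref{lem:bin} there is $C_1\ge1$ such that $\Delta_*>C_1s$ implies $\p(|D_j-\Delta|>\eta\Delta)\le2e^{-3s}$.

\emph{Case 1: $\Delta_*\le C_1s$.} Here $\zeta\le e^{-c\Delta_*}$, and $\p(D_j>\Delta_*^2)\le(e/\Delta_*)^{\Delta_*^2}=o(r)$. For $k\le\Delta_*^2$, \eqref{eq:B} with $z=1/(6\zeta\Delta_*^2)$ gives $\p(B\ge b,\cE_j\mid D_j=k)\le e(6\zeta\Delta_*^2)^b$. The ratio $\p(D=k+1)/\p(D=k)$ is at most $\Lambda=\Delta e^{\Delta_*/n}=e^{o(\Delta_*)}$. Together with $\phi(0)\ge1/2$, this gives $\E\phi(D-4b)\le2(4b+1)\Lambda^{4b}r$. So the left side of \eqref{eq:goal} is at most
\[
r+o(r)+2er\sum_{b\ge1}(4b+1)(6\zeta\Delta_*^2\Lambda^4)^b=(1+o(1))r .
\]

\emph{Case 2: $\Delta_*>C_1s$.} Here $\zeta=e^{-cs}$, and by \eqref{eq:rlow} we may restrict to $D_j=k$ with $|k-\Delta|\le\eta\Delta$. For fixed $K>0$, we have $k(e^{K/\sigma^2}-1)\le2Kse^{Ks/\Delta}=e^{o(s)}$. So \eqref{eq:B} yields
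\[
\E[e^{KB/\sigma^2}\ind_{\cE_j}\mid D_j=k]\le1+o(1).
\]
Taking $K=12/\eta$ shows that $4B>\eta\Delta$ contributes at most $2e^{-3s}=o(r)$. If $4B\le\eta\Delta$, Lemma \ref{lem:psi}(ii) applies to both $\phi(k)$ and $\phi(k-4B)$. The function $\log\bar\Phi(\sqrt u)$ is $1$-Lipschitz for $u\ge1$, so $\phi(k-4B)\le(1+o(1))e^{4B/\sigma^2}\phi(k)$. Taking $K=4$ proves \eqref{eq:goal}.\qed

\subsection{Proof of Proposition \ref{prop:mle}}
Choose $0<\eta<1/4$ with $(1-3\eta)(4+\epsilon)>4$. Put $\lambda=\sqrt{4/(4+\epsilon)}$ and $\beta=(1-\lambda)\eta/11$. For $f:[n]\to[d]$ define
\[
w(f)=\sum_{j<k}(X_{jk})_{f(j),f(k)},
\]
and call $f$ \emph{heavy} if $w(f)\ge(1-2\beta)\kappa$.

\subsubsection{Step 1. Heavy Functions Are Nearly Constant}
Condition on a graph satisfying \eqref{eq:cut}. The \emph{pattern} of $f$ is its restriction to its large level sets. There are at most $d^{1/\beta}(1/\beta+1)^n=e^{o(ns)}$ patterns.

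The noise in $w(f)$ from edges inside large level sets depends only on the pattern and has variance at most $2\kappa\sigma^2$. It exceeds $\beta\kappa$ in absolute value with probability at most $2e^{-\beta^2ns/8}$.

Put $u=1-\varrho(f)+2\beta\le2$. There are at most $u\kappa$ other edges, and their noise exceeds $(\lambda u+\beta)\kappa$ with probability at most
\[
\exp\Big(-\frac{(\lambda u+\beta)^2ns}{4u}\Big)\le\exp\Big(-\frac{\lambda^2uns}4-\frac{\beta^2ns}8\Big)\le d^{-un}e^{-\beta^2ns/8}.
\]
At most $un$ vertices lie outside the large level sets, so at most $d^{un}$ functions share the pattern.

Take a union bound and use \eqref{eq:mono} for the mean. With probability at least $1-e^{-cns}$, all constant functions are heavy and every $f$ satisfies
\[
w(f)\le\big(1-(1-\lambda)(1-\varrho(f))+9\beta\big)\kappa .
\]
In particular, every heavy $f$ has $\pi(f)\ge1-\eta$.

\subsubsection{Step 2. An Expanding Core}
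Let $\mathcal B$ be a largest set with $|\mathcal B|\le2\eta n$ and $e(\mathcal B,\mathcal B^c)\le(1-3\eta)\Delta|\mathcal B|$, and put $\mathcal C=\mathcal B^c$. Lemma \ref{lem:bin} gives $\p(|\mathcal B|=k)\le2\binom nke^{-ck\Delta_*}$ for $k\ge1$. Hence
\[
\E y^{|\mathcal B|}\le\exp(2nye^{-c\Delta_*}),\qquad\p(|\mathcal B|>\eta n)\le e^{-cnm}.
\]
If $|\mathcal B|\le\eta n$, then
\begin{equation}\label{eq:expand}
e(S,\mathcal C\setminus S)\ge(1-3\eta)\Delta|S|\quad\text{for all }S\subset\mathcal C\text{ with }|S|\le\eta n,
\end{equation}
since otherwise $\mathcal B\cup S$ would contradict maximality.

\subsubsection{Step 3. Constrained Maximum Likelihood}
The pilot maximizes $\mathcal L(Z)=\sum_{j<k\in\mathcal C}\langle X_{jk},Z_jZ_k^\top\rangle$ over those $Z$ for which $f_1,\dots,f_d$ are all heavy. If there is no such $Z$, it returns a random guess. Let $\cE$ be the event that the conclusions of Step 1 hold and $|\mathcal B|\le\eta n$. On $\cE$ the truth is feasible. After alignment, the maximizer has $|S_a|\le\eta n$ for all $a$, where $S_a=\{j\in\mathcal C:f_a(j)\ne a\}$.

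Given $A$, fix $Z\in\Pi_d^{\mathcal C}$ with this property. Then $\mathcal L(Z)-\mathcal L(Z^*)\sim\mathcal N(-g,2\sigma^2g)$, where by \eqref{eq:expand}
\[
g=\sum_{j<k\in\mathcal C}A_{jk}h(Z_jZ_k^\top)\ge\sum_ae(S_a,\mathcal C\setminus S_a)\ge(1-3\eta)\Delta\sum_{j\in\mathcal C}h(Z_j).
\]
This difference is nonnegative with probability at most $e^{-g/(4\sigma^2)}$. Put $x=de^{-(1-3\eta)s/4}\le e^{-cs}$. Summing over $Z$,
\[
\E[y^N\ind_\cE\mid A]\le y^{|\mathcal B|}\Big(1+y\sum_{h\ge2}x^h\Big)^n\le y^{|\mathcal B|}\exp(2nyx^2).
\]
Averaging over $A$ gives \eqref{eq:reliable}.\qed

\subsection{Proof of Proposition \ref{prop:path}}
Steps 1 to 4 show that Algorithm \ref{alg:path} has loss at most $1/20$ with probability $1-O(n^{-12})$. Fix $\beta=10^{-3}$. Given $A$, the matrices $X^+$ and $X^-$ are independent. Each $X'$ follows the model with $p'=(1-\eta)p$ and $\sigma'=(1+\eta)\sigma$. Put
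\[
\varsigma=1+\sigma'^2d,\qquad z=\varsigma/p',\qquad n_0=(Q-L-1)\lfloor n/Q\rfloor\ge(1-2\eta)n .
\]
Since $\Delta\to\infty$ and $s\ge(1+\epsilon)d$, a small $\eta$ ensures $z\le(1-\eta)n_0$.

\subsubsection{Step 1. Intersections of Paths}
We consider only ordered pairs $u,v$ of different colors, which are a $1-o(1)$ fraction of all pairs. Their sets $\Gamma_{uv}$ have equal size. Let $\gamma,\gamma'$ be independent and uniform in $\Gamma_{uv}$, and let $t$ be their number of common edges. The probability that $\gamma'$ has prescribed vertices at $k$ prescribed inner positions is at most $n_0^{-k}$.

If $t=k<L$, the common edges form vertex-disjoint segments: possibly one at $u$, possibly one at $v$, and $i\ge0$ others. These cover $k+i$ inner vertices. Given $\gamma$, their lengths, directions and positions in both paths can be chosen in at most $(k+1)(2L^3)^i$ ways. Summing over $i$ gives $\p(t=k)\le2(k+1)n_0^{-k}$. Also $\p(t=L)\le n_0^{1-L}$. Therefore
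\begin{equation}\label{eq:int}
\E[tz^{t-1}]\le\frac Cn+L(1-\eta)^{L-1}\le\frac Cn .
\end{equation}
If instead $\gamma,\gamma'$ are independent and uniform in $\bigcup_{u,v}\Gamma_{uv}$, then $i\ge1$ segments cover $k+i$ unconstrained vertices. The same count gives $\p(t=k)\le CL^3n_0^{-k-1}$ for $k\ge1$, so
\begin{equation}\label{eq:intfree}
\E[p'^{-t}\ind\{t\ge1\}]\le CL^3/n .
\end{equation}

\subsubsection{Step 2. A Single Repetition}
Let $A'_\gamma$ indicate that $\gamma$ is a path of $A'$. With averages over $\Gamma_{uv}$, define
\[
Y_{uv}=\avg_\gamma\frac{X'_\gamma}{p'^L},\qquad
\alpha_{uv}=\avg_\gamma\frac{A'_\gamma}{p'^L},\qquad
\nu_{uv}=\avg_{\gamma,\gamma'}\frac{A'_\gamma A'_{\gamma'}}{p'^{2L}}\,\frac{\varsigma^t-1}d .
\]
Use $x^t-1\le t(x-1)x^{t-1}$ for $x\ge1$, together with \eqref{eq:int}, to get $\E\alpha_{uv}^2\le1+C/\Delta$ and $\E\nu_{uv}\le C/s$. By Markov's inequality, for a large constant $C'$ the event
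\[
\mathcal G=\big\{\avg_{u,v}\alpha_{uv}^2\le1+\beta,\ \avg_{u,v}\nu_{uv}\le C'/s\big\}
\]
has probability at least $\beta/2$. It is preserved by deleting edges of $A'$.

Janson's inequality \cite[Theorem 2.14]{JLR} bounds the probability that a subgraph count with mean $\mu$ is at most $(1-\beta)\mu$ by $\exp(-\beta^2\mu^2/(2\bar\mu))$. Here $\bar\mu$ sums the joint probabilities of the ordered pairs of subgraphs that share an edge. By \eqref{eq:intfree}, the event $\mathcal J=\{\avg_{u,v}\alpha_{uv}\ge1-\beta\}$ therefore fails with probability at most $e^{-cn/L^3}$.

Fix $A'\in\mathcal G\cap\mathcal J$. Then $\avg(\alpha_{uv}-1)^2\le3\beta$, so at most a fraction $12\beta$ of the pairs have $\alpha_{uv}<1/2$. Put $E_{uv}=Y_{uv}-\alpha_{uv}I$, which has mean zero.

Each entry of a product of $t$ independent matrices $I+\sigma'G$ has variance $\sum_{i\ge1}\binom ti\sigma'^{2i}d^{i-1}=(\varsigma^t-1)/d$. For two paths of $A'$, the matrices $X'_\gamma$ and $X'_{\gamma'}$ are independent given their common blocks, and each conditional mean is such a product. By Cauchy--Schwarz, every entry of $E_{uv}$ has variance at most $\nu_{uv}$.

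Conjugating all noise blocks by one orthogonal matrix preserves their law and conjugates $E_{uv}$. We use the following lemma, proved in Section \ref{sec:helper}.

\begin{lemma}\label{lem:rot}
If $\tr E=0$ and $O$ is Haar orthogonal, then $\E\|OEO^\top\|_{\max}^2\le Cd^{-3/2}\|E\|_\F^2$.
\end{lemma}

Apply it to the traceless part of $E_{uv}$, and note that $\E(\tr E_{uv}/d)^2\le\nu_{uv}$. This gives
\[
\avg_{u,v}\E\|E_{uv}\|_{\max}^2\le C\sqrt d\,\avg_{u,v}\nu_{uv}\le C\sqrt d/s\to0 .
\]
So, with probability at least $1/2$, at most a fraction $\beta$ of the pairs have $\|E_{uv}\|_{\max}\ge1/4$. Call this event $\mathcal S$. If $\alpha_{uv}\ge1/2$ and $\|E_{uv}\|_{\max}<1/4$, then $\cP(Y_{uv})=I$. On $\mathcal S$, some $v$ therefore yields a candidate with loss at most $14\beta$.

\subsubsection{Step 3. Amplification}
Put $\theta=\eta/3$. The next lemma is also proved in Section \ref{sec:helper}.

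\begin{lemma}\label{lem:thin}
If $\mathcal G$ is a graph property preserved by deleting edges and $g=\p(A'\in\mathcal G\mid A)$, then $\E g^{-\theta}\le1/\p(A'\in\mathcal G)$.
\end{lemma}

Since $(1-g)^T\le(gT)^{-\theta}$, all $T$ thinnings miss $\mathcal G$ with probability at most $2T^{-\theta}/\beta=O(n^{-12})$. They all lie in $\mathcal J$, except with probability $Te^{-cn/L^3}$.

Condition on $A$ and the thinnings, and take the first $A'\in\mathcal G\cap\mathcal J$. Borell's inequality \cite{Borell} implies the following. If $\xi,\xi'$ are $\rho$-correlated standard Gaussian vectors and $\rho^2\le\frac{1-\theta}{1+\theta}$, then $\E[\p(\xi'\in\mathcal S\mid\xi)^{-\theta}]\le1/\p(\xi'\in\mathcal S)$. The standardized noises of $X^+$ and $X'$ on $A'$ have $\rho^2=1/(1+\eta)$, which meets this condition. As before, all $T$ draws of $W''$ miss $\mathcal S$ with probability at most $2T^{-\theta}$. So with probability $1-O(n^{-12})$, some candidate has loss at most $14\beta$.

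\subsubsection{Step 4. Selection}
Condition on the candidates and on a graph satisfying \eqref{eq:cut}. Without noise, $\Psi$ would equal
\[
\Psi_0(Z)=\sum_j\min_a\#\{k:A_{jk}=1,\ f_a(k)=f_a(j)\}.
\]
The difference $|\Psi(Z)-\Psi_0(Z)|$ is at most the maximum of $(2d)^n$ centered Gaussians, one for each choice of a label and a sign at every vertex. Each has variance at most $C\kappa\sigma^2$. Since $\log(2d)=o(s)$, the difference is at most $2\beta\kappa$ for all candidates, except with probability $e^{-cns}$.

A candidate with loss at most $14\beta$ has $\Psi_0\ge2\kappa(1-28\beta)$ by \eqref{eq:cut}. So the selected candidate has $\Psi_0\ge2\kappa(1-30\beta)$. By \eqref{eq:mono}, $\pi(f_a)\ge1-35\beta$ for every $a$. Align it and let $S_a=\{j:f_a(j)\ne a\}$, so that $|S_a|\le n/20$.

Suppose $|\bigcup_aS_a|>n/20$. Then a union $S$ of some of the $S_a$ has relative size $u\in(\frac1{20},\frac1{10}]$. If $j\in S_a\subset S$, every $k$ with $f_a(k)=f_a(j)$ lies in $S$. By \eqref{eq:cut},
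\[
\Psi_0\le2e([n])-e(S,S^c)\le2\kappa\big(1-u(1-u)+3\beta^2\big)<2\kappa(1-30\beta),
\]
a contradiction. So the loss is at most $1/20$.

\subsubsection{Step 5. The Three Rounds of Votes}
For small $\eta$, Steps 1 to 4 apply on $\cV_0$ with $\epsilon/2$ in place of $\epsilon$. Count errors relative to the best global permutation of this coarse estimate. Suppose a voting set $S$, of size at least $\eta n/2$, has at most $|S|/20$ errors. By Lemma \ref{lem:bin}, a given vertex has $D-4B\ge|S|p/2$, except with probability $4e^{-c\Delta_*}$. By Lemmas \ref{lem:vote} and \ref{lem:psi}(i), the vote on it is wrong with probability at most $4e^{-c\Delta_*}+4d^2e^{-\eta s/8}\le\zeta$.

All votes use disjoint sets of pairs, and none uses a pair inside $\cV_0$. So the errors in each round are independent given the earlier rounds. Let $\cE$ be the event that the coarse estimate and the first two rounds each have error fraction at most $1/20$. Then $\p(\cE^c)\le O(n^{-12})+2^{n+1}\zeta^{\eta n/40}=O(n^{-12})$. Successive conditioning gives $\E[y^N\ind_\cE]\le(1+\zeta y)^n$.\qed

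\subsection{Proofs of Theorem \ref{thm:minimax} and Theorem \ref{thm:intro}}
\emph{Lower bound.} Give $Z^*$ the uniform prior. Given the data and $(Z_k^*)_{k\ne j}$, the posterior mode of $Z_j^*$ is $\cP(\sum_kX_{jk}Z_k^*)$, and its error probability is $r$.

For an estimator $\hat Z$, let $\nu$ be the empirical distribution of the matrices $Z_k^{*\top}\hat Z_k$, so that $\ell=1-\max_P\nu(P)$. Sample $b=\lceil\sqrt n\rceil$ indices with replacement. Let $\hat\nu$ be the empirical distribution on the sample, with mode $\hat P$. If $j$ is not sampled, $\hat Z_j\hat P^\top$ is a function of the oracle's information. Hence
\[
\E[1-\nu(\hat P)]\ge(1-b/n)r .
\]
Now condition on $\nu$. If $\ell\le1/10$, then $\hat P$ misses the mode of $\nu$ with probability at most $(4\ell)^{b/2}=o(\ell)$. If $\ell>1/10$, then $\E[\max\nu-\nu(\hat P)]\le2\E\|\hat\nu-\nu\|\le2/\sqrt b=o(\ell)$. Both bounds are uniform, so $\E[1-\nu(\hat P)]\le(1+o(1))\E\ell$.

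\emph{Upper bound.} Apply Proposition \ref{prop:mle} on $n-1$ vertices with $\epsilon/2$, and then Proposition \ref{prop:refine}. The failure probability is $o(r)$ by \eqref{eq:rlow}.

\emph{Explicit forms.} For each $\eta>0$, $\bar\Phi(t)\ge c_\eta e^{-(1+\eta)t^2/2}$. Lemma \ref{lem:psi}(i) and Jensen's inequality give $c_\eta e^{-(1+\eta)\mathcal I}\le r\le4d^2e^{-\mathcal I}$, which proves the first formula. If $\sigma\to\infty$, then $\Delta_*/s\to\infty$. For fixed $\eta$, Lemma \ref{lem:bin} makes $\p(|D-\Delta|>\eta\Delta)$ smaller than $e^{-Ks}$ for every constant $K$, while $r\ge e^{-2s}$ and $e^{-\mathcal I}\ge e^{-s/2}$. On the complementary event, Lemma \ref{lem:psi}(ii) gives
\[
\phi(D)=(1+O(\eta)+o(1))\binom d2\frac{e^{-D/(2\sigma^2)}}{\sqrt{2\pi s}} .
\]
Letting $\eta\to0$ proves the second formula.

\emph{Theorem \ref{thm:intro}.} Part (a) follows from Theorem \ref{thm:spectral}. Part (b) follows from Theorem \ref{thm:minimax}; below the threshold, $r\to1$ by Lemma \ref{lem:psi}(iii), since $D/\Delta\to1$ in probability. In part (c), $s/\log d\to\infty$, so Propositions \ref{prop:refine} and \ref{prop:path} and the lower bound apply.\qed

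\subsection{Proof of Theorem \ref{thm:lowdeg}}
Let $\Theta_{jk}=Z_j^*Z_k^{*\top}-J_d/d$. For a loopless multigraph $\cH$ on $[n]$ with $|\cH|\ge1$ edges, let $K_\cH$ be the tensor of joint cumulants of an entry of $\Theta_{12}$ and one entry of $\Theta_e$ for each edge $e$ of $\cH$.

Schramm and Wein \cite[Theorem 2.2]{SW} prove the following for a random signal $S$ observed in standard Gaussian noise. A polynomial of degree at most $k$ estimates a scalar $x$ with squared error at least $\E x^2-\sum_{|\alpha|\le k}\cum(x,S_\alpha)^2/\alpha!$, where $S_\alpha$ lists $\alpha_i$ copies of each $S_i$. Apply this to $X/\sigma$ given $A$, and sum over the entries of $\Theta_{12}$:
\begin{equation}\label{eq:SW}
d-1-\E\|F-Z_1^*Z_2^{*\top}\|_\F^2\le\sum_{1\le|\cH|\le\sigma^c}\sigma^{-2|\cH|}\,\p(\cH\subset A)\,\|K_\cH\|_\F^2 .
\end{equation}
Here $\cH\subset A$ ignores multiplicities. The following bound is proved in Section \ref{sec:helper}.

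\begin{lemma}\label{lem:cum}
If $\cH$ has $k$ edges and $v$ non-isolated vertices other than $1,2$, then $\|K_\cH\|_\F^2\le(2k)^{Ck}d^{-v}$, with $C$ absolute.
\end{lemma}

By independence, $K_\cH=0$ if some edge is not connected to $\{1,2\}$, or if some vertex $j\notin\{1,2\}$ has exactly one neighbor. Suppose $j\notin\{1,2\}$ has degree two, with neighbors $u\ne w$. Averaging over $Z_j^*$ gives $\E_j\Theta_{uj}=0$ and
\[
\E_j\big[(\Theta_{uj})_{ab}(\Theta_{jw})_{b'a'}\big]=\frac{(I-J_d/d)_{bb'}}{d-1}(\Theta_{uw})_{aa'} .
\]
In the formula for cumulants in terms of moments, only the partitions that keep these two edges together survive. Thus $\|K_\cH\|_\F^2=\|K_{\cH'}\|_\F^2/(d-1)$, where $\cH'$ replaces the two edges by $uw$.

Repeating this, every contributing $\cH$ is a subdivision of a multigraph with $k\ge1$ edges whose $v$ vertices other than $1,2$ have degree at least three. In particular $v\le2k/3$. For each $k$ there are at most $(2k)^{Ck}$ such multigraphs up to the names of these vertices. If $l$ subdividing vertices are added, all vertices can be named in at most $n^{v+l}$ ways. Also $\p(\cH\subset A)\le p^{v+l}$, because every vertex is connected to $\{1,2\}$. Hence the right side of \eqref{eq:SW} is at most
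\[
\sum_{1\le k\le\sigma^c}(2k)^{Ck}\sigma^{-2k}\max_{v\le2k/3}\Big(\frac{np}d\Big)^v\bigg(\sum_{l\ge0}\Big(\frac{np}{\sigma^2(d-1)}\Big)^l\bigg)^k
\le\sum_{1\le k\le\sigma^c}\Big(\frac{(2k)^C}{\epsilon\,\sigma^{2/3}}\Big)^k .
\]
This tends to zero for $c=1/(3C)$.\qed

\subsection{Helper Lemmas and Proofs}\label{sec:helper}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
Put $x=de^{-t^2/4}$. The event $\langle R-I,G\rangle\ge th(R)$ has probability $\bar\Phi(t\sqrt{h(R)/2})$. One transposition gives the lower bound in (i). A union bound gives $\psi(t)\le1\wedge\sum_{h\ge2}x^h\le4x^2$.

In (ii), $x\le e^{-ct^2}$ and $\binom d2\bar\Phi(t)\asymp x^2/t$. The terms with $h\ge3$ contribute $O(x^3)$. Disjoint transpositions give independent events. Overlapping ones give Gaussians with correlation $1/4$, so their pairwise intersections contribute at most $d^3e^{-4t^2/5}\le x^3$. The Bonferroni inequalities finish the proof.

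In (iii) we may take $t^2=(4-\epsilon)\log d$. With probability tending to one, $d^{1/2+\epsilon/8-o(1)}$ labels have $G_{aa}\le-t/2$. Each pair of them independently satisfies $G_{ab}+G_{ba}\ge t$ with probability $d^{-1+\epsilon/4-o(1)}$. So some pair does, with probability tending to one, and its transposition beats $I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bin}]
If $1-p\ge2^{-4/\eta}$, then $\Delta_*\le C_\eta\Delta$ and Bernstein's inequality applies. Otherwise $S-kp<\eta k_0p$ always holds. A lower deviation then needs at least $\eta k_0/2$ failures, which has probability at most $2^{k_0}(1-p)^{\eta k_0/2}\le(1-p)^{\eta k_0/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kmeans}]
Call $i$ an outlier if $\|e_i\|>\tau:=1/100$. For small $\eta$, the sum of $(\|e_i\|+2)^2$ over outliers is at most $Cn\eta^2$, and there are at most $n/2$ outliers.

Suppose $b\ge1$ of the $\theta_a$ have no optimal center within distance $1/4$. The open balls of radius $1/2$ about the $\theta_a$ are disjoint, and at least $d-b$ of them contain a center. So at most $b$ contain more than one. Construct a competing solution as follows. For each $a$, keep the center in its ball if that center is unique and within $1/4$ of $\theta_a$, and otherwise use $\theta_a$. Assign every point to the center of its own label.

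Non-outliers with a kept center have the same cost in both solutions. For the remaining points, the competitor pays at most $2bn\tau^2+Cn\eta^2$, while the optimum pays at least $b\frac n2(\frac14-\tau)^2$. This is a contradiction.

So each ball contains exactly one center, within $1/4$ of $\theta_a$, and all non-outliers are assigned correctly. Each center is the mean of a cell with at least $n/2$ points. Therefore
\[
\|\hat\mu_a-\theta_a\|\le\frac2n\Big(\sum_{i:z_i=a}\|e_i\|+\sum_{\text{outliers}}(\|e_i\|+2)\Big)\le C\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
Let $x,y$ be two rows of $O$. Write $x=g/\|g\|$ with $g$ standard Gaussian, so that $x$ is independent of $\|g\|$. Gaussian hypercontractivity gives $\|x^\top Ex\|_8\le\|g^\top Eg\|_8/d\le C\|E\|_\F/d$, and likewise $\|\,\|Ex\|\,\|_8\le C\|E\|_\F/\sqrt d$. Given $x$, the vector $y$ is uniform on the unit sphere of $x^\perp$, so $\|y^\top Ex\|_8\le C\|E\|_\F/d$. Sum the eighth moments of the $d^2$ entries and take a fourth root.
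\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
For a positive nonincreasing function $f$ of the edge indicators, put $\mathcal Kf(A)=\E[f(A')\mid A]$. We show $\|\mathcal Kf(A)\|_{-\theta}\ge\|f(A')\|_\theta$. The lemma follows by letting $f$ decrease to $\ind_{\mathcal G}$.

For one edge, scale so that $f(0)=1$ and $f(1)=1-y$. Put $a=(1-(1-\eta)y)^{-\theta}-1$ and $b=1-(1-y)^\theta$. Both vanish at $y=0$. Since $1-(1-\eta)y\ge(1-y)^{1-\eta}$ and $(1-\eta)(1+\theta)\le1-\theta$, comparing derivatives in $y$ gives $a\le(1-\eta)b$. Thus $(1+pa)^{-1}\ge1-p'b$, which is the claim.

For several edges, write $\mathcal K=\mathcal K_1\mathcal K_2$, with $\mathcal K_1$ acting on the first edge and $\mathcal K_2$ on the rest. Both preserve monotonicity. The one-edge case, the reverse Minkowski inequality and induction give, in this order,
\[
\|\mathcal Kf\|_{-\theta}\ge\big\|\,\|\mathcal K_2f\|_{\theta;1}\big\|_{-\theta;2}\ge\big\|\,\|\mathcal K_2f\|_{-\theta;2}\big\|_{\theta;1}\ge\|f\|_\theta ,
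\]
where the second subscript names the coordinates being integrated.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cum}]
Let $\pi_j(a)$ be the position of the $1$ in row $a$ of $Z_j^*$. An entry of $K_\cH$ is the joint cumulant of $k+1$ indicators $Y_0,\dots,Y_k$ of the form $\ind\{\pi_j(a)=\pi_{j'}(a')\}$. Call the pairs $(j,a)$ that occur \emph{nodes}. Their number $w$ satisfies $v+2\le w\le2k+2$, and at most $(2k)^{Ck}d^w$ entries have $w$ nodes. It therefore suffices to bound each such entry by $(2k)^{Ck}d^{1-w}$.

Let $\omega=e^{2\pi\mathrm i/(k+1)}$, and let superscripts denote independent replicas. Good's formula \cite{Good} states that
\[
\cum(Y_0,\dots,Y_k)=\frac1{k+1}\E\,\Xi,\qquad\Xi=\prod_{i=0}^k\sum_{t=0}^k\omega^tY_i^{(t)} .
\]
Generate each replica as follows. Every node receives an independent uniform ordered list of $d\wedge w$ distinct elements of $[d]$. In a fixed order, each node $(j,a)$ takes as $\pi_j(a)$ the first element of its list not taken by an earlier node with the same $j$. This produces the correct law. Link two nodes if the unions of their $k+1$ lists intersect. The values on a component of the link graph depend only on the lists of that component.

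Consider the event that the component of the first node is a given proper subset $S$. If some $Y_i$ involves one node in $S$ and one outside, then $\Xi=0$ on this event. Otherwise the number $i_0$ of indicators within $S$ lies between $1$ and $k$. Cyclically shifting the replicas of the nodes in $S$ preserves the law and the event, and multiplies $\Xi$ by $\omega^{i_0}\ne1$. In both cases the event contributes zero to $\E\Xi$.

So only connected link graphs contribute. A fixed spanning tree is present with probability at most $((k+1)^2w^2/d)^{w-1}$, as one sees by removing leaves. There are at most $w^w$ spanning trees, and $|\Xi|\le(k+1)^{k+1}$. This gives the required bound.
\end{proof}

\end{document}
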